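\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\Zh}{\mathbb{Z}[\tfrac12]}
\newcommand{\KO}{\operatorname{KO}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\MSPL}{\operatorname{MSPL}}
\newcommand{\MSTOP}{\operatorname{MSTOP}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
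\newcommand{\cV}{\mathcal{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title[Topological Transfer of the Siegel-Sullivan Orientation]
{Topological Transfer of the Siegel-Sullivan KO-Orientation along Locally Acyclic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A continuous map to a compact ENR, equipped with a locally acyclic, relatively self-dual complex of sheaves, has a transfer on KO-homology at odd primes. We construct this transfer and prove that it preserves the orientation classes of all self-dual complexes on the base. No triangulation, smooth structure, stratification or Witt condition is required. In particular, Siegel-Sullivan orientations are preserved by topological fiber bundles and block bundles with singular fibers, and by inclusions with a topological normal bundle. Local acyclicity is necessary for self-duality to be preserved under all base changes. We also show that the Gysin map of a normally nonsingular inclusion of Witt spaces can depend on the normal bundle, even rationally.
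\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed oriented smooth $n$-manifold $M$ carries Sullivan's orientation $\Delta_{\SO}(M)\in \KO_n(M)\hf$, which refines the $L$-class by odd torsion information \cite{Sul}. Siegel \cite{Sie} extended it to a class $\Delta(X)$ for closed piecewise linear (PL) Witt spaces $X$. These are the oriented pseudomanifolds whose even-dimensional links have no rational middle-perversity intersection homology in the middle degree. Compact complex varieties of pure dimension are examples.

Building on \cite{Ban20,Ban24}, Banagl proved in \cite{Ban} that $\Delta$ is preserved by two kinds of transfer. One is the Gysin map of an inclusion with an oriented normal vector bundle. The other is the transfer of an oriented PL block bundle with manifold fiber. Albin, Banagl and Piazza \cite{ABP1} then treated locally trivial bundles with singular Witt fibers in analytic complex K-homology. Their spaces are smoothly stratified, and their local trivializations are stratified diffeomorphisms. In \cite{ABP2} they compare analytic and topological transfers, assuming in the bundle case that the structure group is a compact Lie group.

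These results depend on PL or smooth structures and on the Witt condition. We show that a local homological condition on the map suffices. By a \emph{self-dual sheaf} we mean a complex of sheaves of real vector spaces with a nondegenerate symmetric Verdier pairing, subject to a finiteness condition that all cohomologically constructible complexes satisfy. A self-dual sheaf $F$ of dimension $n$ on $X$ has an orientation class $\Delta(F)\in\cK_n(X)$. Here $\cK_n(X)$ is a locally finite version of $\KO_n(X)\hf$, equal to it when $X$ is a compact Euclidean neighborhood retract (ENR). For the intersection complex of a closed PL Witt space, $\Delta(F)$ is Siegel's class.

Given a map $f:X\to B$, a complex $A$ on $X$ is \emph{self-dual over $B$} if it is universally locally acyclic and self-dual for the relative Verdier duality (Definition \ref{def.sd}). Our main result is the following (Theorem \ref{thm.main}).

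\begin{thm*}
Let $B$ be a compact ENR, $X$ a locally compact subset of a Euclidean space and $f:X\to B$ a continuous map. Let $A$ be a sheaf on $X$ that is self-dual of dimension $d$ over $B$. There is a unique homomorphism $f^!_A:\cK_n(B)\to\cK_{n+d}(X)$ such that
\[ f^!_A\,\Delta(F)=\Delta(f^*F\otimes A) \]
for every self-dual sheaf $F$ of dimension $n$ on $B$. It is given by a cross product with a fixed class, followed by a Pontrjagin-Thom collapse.
\end{thm*}

The theorem allows twisted coefficients and self-dual sheaves on non-Witt spaces (compare \cite{Ban02}), both in the base and in the fibers. For Witt spaces it has the following consequences (Theorems \ref{thm.bundle}, \ref{thm.block} and \ref{thm.gysin}).

\begin{thm*}
Let $B$ be a closed topological Witt space. The transfer sends $\Delta(B)$ to $\Delta(X)$ in each of the following cases.
\begin{enumerate}
\item $X\to B$ is an oriented fiber bundle whose fiber is a closed topological Witt space, with transition homeomorphisms that preserve the strata of the fiber.
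\item $B$ is PL, and $X$ is the total space of an oriented block bundle with closed Witt fiber, or more generally of a Witt mock bundle, over a triangulation of $B$.
\item $X\subset B$ is a closed topological Witt space with a neighborhood that is an oriented topological $\R^c$-bundle over $X$.
\end{enumerate}
\end{thm*}

Both transfer theorems of \cite{Ban} are special cases. Part (1) is a topological counterpart of the bundle theorem of \cite{ABP1}, with no smoothness assumption. Part (2) allows singular fibers without local triviality.

The last section describes the limits of these results. The hypothesis on $A$ holds if and only if $F\mapsto f^*F\otimes A$ preserves self-dual sheaves after every base change (Proposition \ref{prop.nec}). It is not enough that $f^*F\otimes A$ be self-dual for the particular sheaves under consideration (Example \ref{ex.branch}). In (3), different normal bundles of one inclusion can give different Gysin maps (Proposition \ref{prop.normal}). So in the topological category, the transfer of a normally nonsingular map depends on its factorization. The corresponding question for smoothly stratified maps, raised in the introduction of \cite{ABP1}, is not decided by our example. We do not treat the prime $2$.

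Orientation classes defined by sheaves are not new. Topologically invariant classes for singular spaces go back to Cappell, Shaneson and Weinberger \cite{CSW}, and Woolf \cite{Woo} studied Witt groups of PL constructible sheaves. The closest precursor of our construction is the work of Ranicki and Weiss \cite{RW}, who prove excision for the L-theory of a category of cosheaves generated by singular simplices. We need a category that is closed under the operations $F\mapsto f^*F\otimes A$, so we work with all finite sheaves and obtain excision by stabilizing. To compute the resulting coefficients we combine three known devices: the flat bundles over products of surfaces from Gromov's proof of Novikov's theorem \cite{Gro}, Atiyah's rotation trick \cite{At68}, and the microlocal cut-off of Kashiwara and Schapira \cite{KS} on the real line. The formal pattern of our transfers is that of the bivariant theories of Fulton and MacPherson \cite{FM}.

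Section \ref{sec.sheaves} introduces self-dual sheaves and their Witt groups, and Section \ref{sec.euclid} computes these groups stably for Euclidean spaces. The orientation class is constructed in Section \ref{sec.orient} and compared with the classical classes in Section \ref{sec.compare}. The main theorem is proved in Section \ref{sec.main}. Sections \ref{sec.bundle} and \ref{sec.gysin} apply it to bundles and inclusions, and Section \ref{sec.sharp} contains the converse and the counterexamples.

\section{Self-Dual Sheaves and Their Witt Groups}
\label{sec.sheaves}

A \emph{space} is a locally compact subset of some Euclidean space, and $X^+$ is the one-point compactification of $X$. Let $\cD(X)$ be the derived $\infty$-category of sheaves of real vector spaces on $X$. Its objects are called \emph{sheaves}, and all functors are derived. We use the six-functor formalism freely \cite{KS,HM,Sch}. For $f:X\to B$ put $\DD_fA=\sHom(A,f^!\R_B)$. If $B$ is a point, we write $\DD$ for $\DD_f$ and $\omega_X$ for $f^!\R$.

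\begin{defn}
A sheaf $A$ on $X$ is \emph{locally acyclic over $B$} if the following holds. For every map $g:B'\to B$, with projections $f':B'\times_BX\to B'$ and $g':B'\times_BX\to X$, and for every $G\in\cD(B')$, the canonical morphism
\begin{equation}\label{eq.la}
 f'^*G\otimes g'^*\DD_fA\longrightarrow \sHom(g'^*A,f'^!G)
\end{equation}
is an isomorphism. A sheaf is \emph{finite} if it is locally acyclic over a point.
\end{defn}

This is universal local acyclicity in the form studied by Lu and Zheng \cite{LZ}. Such objects are called suave in \cite{HM}. We quote two facts from \cite[Section 4.4]{HM} and \cite[Lecture VI]{Sch}.
\begin{enumerate}
\item[(F1)] It suffices to check \eqref{eq.la} for $g=f$ and $G=A$.
\item[(F2)] If $A$ is locally acyclic, then so is $\DD_fA$, and $A\to\DD_f\DD_fA$ is an isomorphism.
\end{enumerate}
By (F1) and \cite[Prop.~3.4.4]{KS}, cohomologically constructible sheaves are finite. This covers the constant sheaves of polyhedra and of topological manifolds, and the intersection complexes of topological pseudomanifolds \cite[V.3]{Bor}. It is clear from the definition that local acyclicity is local on $X$ and passes to shifts, cones and retracts.

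\begin{defn}\label{def.sd}
A \emph{self-dual sheaf of dimension $d$ over $B$} is a locally acyclic sheaf $A$ with a symmetric pairing $A\otimes A\to f^!\R_B[-d]$ whose adjoint $A\to\DD_fA[-d]$ is an isomorphism. If $B$ is a point, we speak of a \emph{self-dual sheaf on $X$}.
\end{defn}

\begin{lemma}\label{lem.ops}
Let $A$ be self-dual of dimension $d$ over $B$.
\begin{enumerate}
\item Base changes of $A$, and restrictions of $A$ to open sets, are self-dual of dimension $d$ over the respective base.
\item If $p:X\to X_1$ is a proper map over $B$, then $p_*A$ is self-dual of dimension $d$ over $B$.
\item If $h:B\to S$ is a map and $F\in\cD(B)$ is self-dual of dimension $n$ over $S$, then $f^*F\otimes A$ is self-dual of dimension $n+d$ over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $G=\R_{B'}$ in \eqref{eq.la} shows that $\DD_fA$ commutes with base change, which gives (1). The pairing in (2) is induced by $p_*p^!\to\id$, and the one in (3) by $f^*h^!\R\otimes f^!\R\to f^!h^!\R$. Write $f=f_1p$. For $G$ on $B$, respectively on $S$, we have
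\begin{align*}
\sHom(p_*A,f_1^!G)&\cong p_*\sHom(A,f^!G)\cong f_1^*G\otimes p_*\DD_fA,\\
\sHom(f^*F\otimes A,f^!h^!G)&\cong\sHom(A,f^!\sHom(F,h^!G))\\
&\cong (hf)^*G\otimes f^*\DD_hF\otimes\DD_fA.
\end{align*}
The same formulae hold after any base change. They prove local acyclicity, and for $G=\R$ they prove nondegeneracy.
\end{proof}

These formulae use only the local acyclicity of $A$ and $F$. Hence the operations in the lemma are exact functors that preserve duality.

Let $\cC(X)\subset\cD(X)$ consist of the finite sheaves. (We regard it as small, enlarging the universe if necessary.) By (F2), the functor $F\mapsto\hom(F\otimes F,\omega_X)^{hC_2}$ makes it a Poincar\'e $\infty$-category \cite{CDH1}. Let $\LL(X)$ be its L-theory spectrum \cite{CDH2}, and put
\[ W_n(X)=\pi_n\LL(X)\otimes\Zh. \]
Since $2$ is invertible in $\R$, a pairing that is symmetric up to homotopy has an essentially unique coherent symmetry. Thus $\pi_n\LL(X)$ is the group of cobordism classes $[F]$ of self-dual sheaves of dimension $n$ on $X$. We record the formal properties of these groups.

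\smallskip
\emph{Functoriality.} A pointed map $X^+\to Y^+$ amounts to a proper map $p:U\to Y$ defined on an open set $U\subset X$. It acts by $F\mapsto p_*(F|_U)$, and this makes $\LL(X)$ a spectrum-valued functor of $X^+$. To see the coherence, regard $\cD(X)$ as the category of sheaves on $X^+$ with zero stalk at infinity. Inverse image under pointed maps is then functorial, preserves tensor products and acts on $\Gamma_c$. Our functor is its right adjoint, and $\hom(F\otimes F,\omega_X)$ is the linear dual of $\Gamma_c(X;F\otimes F)$.

\smallskip
\emph{Pullback.} Let $A$ be self-dual of dimension $d$ over $B$. A map $h:Z\to B$ gives a homomorphism
\begin{equation}\label{eq.T}
 T_h:W_n(Z)\longrightarrow W_{n+d}(Z\times_BX),\qquad [G]\mapsto[\pr_1^*G\otimes\pr_2^*A].
\end{equation}
It commutes with restriction to open sets. By proper base change and the projection formula, it also commutes with proper direct images over $B$.

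\smallskip
\emph{Products.} For $B=\pt$ we obtain the cross product $[F]\times[G]=[F\boxtimes G]$. It is natural, associative and graded commutative. The signature identifies $W_*(\pt)$ with
\[ \Lambda=\Zh[a^{\pm1}]=\KO_*(\pt)\hf,\qquad \deg a=4, \]
where $a$ is normalized as in \cite{Ban}. The constant sheaf on an oriented topological $n$-manifold $M$ without boundary gives a class $[M]\in W_n(M)$. We write $u=[\R]\in W_1(\R)$ and $u^k=[\R^k]$.

\smallskip
\emph{Homotopy invariance.} The sheaf $\R_{[0,1]}$ is a cobordism between the skyscraper sheaves at $0$ and $1$. Taking cross products, we see that the two end inclusions $X\to X\times[0,1]$ induce the same map on $W_*$. Hence so do any two pointed homotopic maps $X^+\to Y^+$.

\section{The Witt Groups of Euclidean Space}
\label{sec.euclid}

A finite sheaf need not be locally constant on any open set, so transversality is not available. On the line we replace it by a splitting into two isotropic parts.

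\begin{prop}\label{prop.line}
The map $W_n(\pt)\to W_{n+1}(\R)$, $z\mapsto z\times u$, is an isomorphism.
\end{prop}

\begin{proof}
Let $J$ run through the intervals $(-\epsilon,\epsilon)$. The constant sheaves in $\cC(J)$ form a thick subcategory that is closed under duality and equivalent to $\cC(\pt)$. Let $\overline{\cC}(J)$ be the Verdier quotient. L-theory takes such quotients to long exact sequences \cite{Bal,CDH2}, here
\[ \cdots\to W_n(\pt)\xrightarrow{\times[J]} W_{n+1}(J)\to L_{n+1}(\overline{\cC}(J))\hf\to\cdots. \]
The restrictions $W_*(\R)\to W_*(J)$ are bijective by homotopy invariance. We pass to the colimit as $\epsilon\to0$. It then suffices to show that every element of $L_*(\overline{\cC}(J))$ is annihilated by $2$ after restriction to a smaller interval.

Identify $J$ with $\R$, preserving $0$. An element is represented by a finite sheaf $F$ and a symmetric pairing $\phi:F\otimes F\to\omega_\R[-j]$ that becomes nondegenerate in the quotient. (Represent the form by a roof and symmetrize.) Put
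\[ H^\pm=\{(x,s)\in\R^2:\pm(x-s)\ge0\},\qquad F^\pm=\pr_{1!}(\R_{H^\pm}\otimes\pr_2^*F). \]
The two half-planes cover $\R^2$ and meet in the diagonal. This gives an exact triangle
\[ F^+\oplus F^-\longrightarrow F\xrightarrow{\ \delta\ } V_\R[1],\qquad V=\Gamma_c(\R;F), \]
where $V_\R$ is the constant sheaf with value $V$.

By the K\"unneth formula, $\Gamma_c(\R;F^+\otimes F^+)$ is the compactly supported cohomology of $\{(x,s,t):x\ge s,\ x\ge t\}$, with coefficients pulled back from $F\boxtimes F$ on the $(s,t)$-plane. The fibers over that plane are closed half-lines, so this cohomology vanishes. By Verdier duality, every morphism $F^+\otimes F^+\to\omega_\R[-j]$ is zero. The same holds for $F^-$.

The complex $V$ need not be perfect. However, since $F$ is finite, \eqref{eq.la} gives $\sHom(F,V_\R[1])\cong V\otimes\DD F$. The germ of $\delta$ at $0$ therefore comes from $V'\otimes(\DD F)_0$, for some perfect complex $V'$ mapping to $V$. On a small interval $J'$ about $0$, the map $\delta$ thus factors through a map $F|_{J'}\to V'_{J'}[1]$. Let $g:G\to F|_{J'}$ be the fiber of this map. Then $G$ is finite, $g$ is invertible in $\overline{\cC}(J')$, and $\delta g=0$. Hence $g=g_++g_-$, where $g_\pm$ factors through $F^\pm|_{J'}$. The pullback of $\phi$ under $g_\pm$ is zero by the preceding paragraph.

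Now work in the homotopy category of $\overline{\cC}(J')$. Let $e=g_+g^{-1}$, and let $*$ denote the adjoint with respect to $\phi$. We have shown that
\[ e^*e=0,\qquad (1-e)^*(1-e)=0. \]
It follows that $e^*=1-e$ and $e^2=e$. So $2e-1$ is invertible, and $(2e-1)^*(2e-1)=-1$. Thus $(F,\phi)\cong(F,-\phi)$ in $\overline{\cC}(J')$, and twice the class vanishes there.
\end{proof}

\begin{prop}\label{prop.stable}
The map $W_*(\pt)\to\operatorname{colim}_kW_{*+k}(\R^k)$ is an isomorphism, where the colimit is taken along $x\mapsto x\times u$.
\end{prop}

\begin{proof}
A closed oriented surface $\Sigma$ of genus $2$ carries a flat $\operatorname{SL}_2(\R)$-bundle $\cV$ of Euler number $\pm1$ \cite{Mil}. By the formula of Atiyah and Meyer \cite{At69,Mey}, the signature of $H^1(\Sigma;\cV)$ is $\pm4$ times the Euler number. The symplectic form makes $\cV[-1]$ self-dual of dimension $2$ over $\Sigma$, with respect to the identity map.

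Let $k=2m+1$, and let $\Pi$ be the product of $m$ copies of $\Sigma$. Since $\Sigma\times\R$ embeds as an open subset of $\R^3$, induction gives an open embedding $\Pi\times\R\subset\R^k$. For any space $Y$, define
\[ \rho_Y:W_*(\R^k\times Y)\longrightarrow W_{*+2m}(\R\times Y) \]
by restricting to $\Pi\times\R\times Y$, tensoring with the pullback of $(\cV[-1])^{\boxtimes m}$, and pushing forward along the compact factor $\Pi$. With $\rho=\rho_{\pt}$ we have
\[ \rho_Y(x\times y)=\rho(x)\times y,\qquad \rho(u^k)=\pm(4a)^m\times u. \]
Note that $4a$ is a unit in $\Lambda$. If $z\in W_*(\pt)$ and $z\times u^k=0$, then applying $\rho$ gives $z\times u=0$. So $z=0$ by Proposition \ref{prop.line}. This proves injectivity.

Let $x\in W_*(\R^k)$. As $k$ is odd, the interchange of the factors of $\R^k\times\R^k$ is isotopic through linear automorphisms to a reflection in the first factor. A reflection sends $u^k$ to $-u^k$. Graded commutativity and homotopy invariance therefore give
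\[ u^k\times x=\pm\, x\times u^k\in W_*(\R^k\times\R^k). \]
Apply $\rho_Y$ with $Y=\R^k$ to obtain $(4a)^m\times u\times x=\pm\rho(x)\times u^k$. By Proposition \ref{prop.line}, the right hand side lies in $\Lambda\cdot u^{k+1}$. Hence so does $u\times x$. Permuting coordinates, we get $x\times u\in\Lambda\cdot u^{k+1}$. This proves surjectivity.
\end{proof}

\section{The KO-Orientation of a Self-Dual Sheaf}
\label{sec.orient}

For a pointed finite CW complex $P$, let $P^\circ$ be the complement of the base point, and put
\[ h_n(P)=\operatorname{colim}_kW_{n+k}(P^\circ\times\R^k). \]
The colimit is again taken along $x\mapsto x\times u$. By construction, $h_n(P)\cong h_{n+1}(P\wedge S^1)$.

\begin{prop}\label{prop.homology}
The functor $h_*$ is a reduced homology theory with coefficients $\Lambda$.
\end{prop}

\begin{proof}
The functor $P\mapsto\LL(P^\circ)$ sends the point to zero and homotopy equivalences to equivalences. For any such functor $\mathcal F$, the linearization $\operatorname{hocolim}_k\Omega^k\mathcal F(P\wedge S^k)$ takes cofiber sequences to fiber sequences; see \cite[Thm.~1.8]{Goo} or \cite[Section 6.1.1]{Lur}.

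The structure map $\LL(P^\circ)\to\Omega\LL(P^\circ\times\R)$ comes from the two cones on $P$. These are the compactifications of $P^\circ\times[0,\infty)$ and $P^\circ\times(-\infty,0]$, and their L-spectra are contractible. A self-dual sheaf $F$ on $P^\circ$ has the null-cobordisms $F\boxtimes\R_{[0,\infty)}$ and $F\boxtimes\R_{(-\infty,0]}$ in these spaces. The structure map sends $[F]$ to the class of their union, which is $\pm[F]\times u$. In the later stages of the colimit, the position of the new coordinate affects only a sign, by homotopy invariance. So after inverting $2$, the homotopy groups of the linearization are $h_*(P)$. The coefficients are given by Proposition \ref{prop.stable}.
\end{proof}

\begin{lemma}\label{lem.boundary}
Let $i:\partial M\hookrightarrow M$ be a closed subspace with a closed collar $\partial M\times[0,1]\subset M$. Let $F$ and $G$ be self-dual sheaves on $\partial M$ and $M-\partial M$ such that $G$ restricts to $F\boxtimes\R_{(0,1)}$ on $\partial M\times(0,1)$. Then $i_*[F]\times u=0$.
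\end{lemma}

\begin{proof}
Identify $(0,1)$ with $\R$. The class in question is the image of $[G]$ under
\[ (M-\partial M)^+\to(\partial M\times(0,1))^+\to(M\times(0,1))^+. \]
These are consecutive maps in the Puppe sequence of $(\partial M)^+\subset M^+$. Their composition is null-homotopic.
\end{proof}

For an arbitrary space $X$ we use the \v Cech extension of $\KO\hf$-homology,
\[ \cK_n(X)=\lim_{X^+\to P}\widetilde{\KO}_n(P)\hf. \]
The limit is over pointed homotopy classes of maps to finite complexes. It can be computed from any presentation of $X^+$ as an inverse limit of finite complexes. Hence $\cK_*$ is functorial in $X^+$, and it has cross products and a suspension isomorphism $\cK_n(X)\cong\cK_{n+1}(X\times\R)$. If $X^+$ is an ENR, then $\cK_n(X)=\widetilde{\KO}_n(X^+)\hf$.

We shall use Sullivan's theorem that $\Delta_{\SO}$ is multiplicative and induces an isomorphism
\begin{equation}\label{eq.cf}
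 \widetilde\Omega^{\SO}_*(P)\otimes_{\Omega^{\SO}_*}\Lambda\cong\widetilde{\KO}_*(P)\hf,
\end{equation}
where $\Omega^{\SO}_*$ acts on $\Lambda$ through the signature. See \cite{Sul}, \cite[p.~85]{MM} and \cite[Sections 4--6]{Ban}. In particular, if $X$ is a compact ENR, then $\cK_*(X)$ is generated over $\Lambda$ by the classes $g_*\Delta_{\SO}(M)$, for maps $g:M\to X$ from closed oriented smooth manifolds.

\begin{thm}\label{thm.delta}
There are $\Lambda$-linear homomorphisms $\Delta:W_*(X)\to\cK_*(X)$ with the following properties.
\begin{enumerate}
\item $\Delta$ commutes with proper direct images and with restriction to open sets.
\item $\Delta[M-\partial M]=\Delta_{\SO}(M)$ for every compact oriented smooth manifold $M$.
\item $\Delta(x\times y)=\Delta(x)\times\Delta(y)$.
\item $\Delta$ is surjective if $X$ is a compact ENR.
\end{enumerate}
\end{thm}

\begin{proof}
A smooth singular manifold $g:(M,\partial M)\to(P,*)$ defines a pointed map $(M-\partial M)^+\to P$, and thus a class $g_*[M-\partial M]\in h_*(P)$. This class is a bordism invariant. To see this, apply Lemma \ref{lem.boundary} to a bordism from which the part of the boundary joining the boundaries of the two ends has been removed. Multiplying $M$ by a closed manifold multiplies the class by the signature of that manifold, viewed in $\Lambda$. By \eqref{eq.cf} we obtain a natural $\Lambda$-linear map
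\[ \beta:\widetilde{\KO}_*(P)\hf\longrightarrow h_*(P). \]
It commutes with suspension, which on both sides is the product with an interval. It is an isomorphism for $P=S^0$. By Proposition \ref{prop.homology}, it is therefore an isomorphism for all $P$.

Define $\Delta$ on $W_*(P^\circ)$ as the map to $h_*(P)$ followed by $\beta^{-1}$. For general $X$ and $x\in W_*(X)$, let $\Delta(x)$ be the compatible family of the classes $\Delta(g_*x)$, where $g:X^+\to P$. Properties (1) and (2) hold by construction, and they imply (4).

It suffices to prove (3) for $x\in W_*(P^\circ)$ and $y\in W_*(Q^\circ)$, with $P$ and $Q$ finite complexes. Since $\beta$ is onto, there are $\Lambda$-linear combinations $x',y'$ of classes of smooth singular manifolds with $x\times u^k=x'\times u^k$ and $y\times u^k=y'\times u^k$ for some $k$. Multiplying these equations and permuting coordinates gives $x\times y\times u^{2k}=x'\times y'\times u^{2k}$. So we may replace $x,y$ by $x',y'$. For these, (3) is the multiplicativity of $\Delta_{\SO}$.
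\end{proof}

\begin{defn}
The \emph{orientation class} of a self-dual sheaf $F$ is $\Delta(F)=\Delta[F]$.
\end{defn}

\section{Comparison with the Orientations of Sullivan and Siegel}
\label{sec.compare}

A \emph{topological Witt space} is a space that is an oriented topological stratified pseudomanifold in the sense of \cite{GM} and satisfies the Witt condition. It is an ENR, being locally contractible. Let $\IC_X$ be its real middle-perversity intersection complex, normalized to be $\R$ in degree $0$ on the regular part. The orientation extends uniquely to a nondegenerate pairing on $\IC_X$, and the result does not depend on the stratification; see \cite[Sections 4, 5]{GM} and \cite[V.9]{Bor}. By uniqueness, the pairing is symmetric. We define
\[ \Delta(X)=\Delta(\IC_X)\in\cK_{\dim X}(X). \]
This class is invariant under orientation preserving homeomorphisms.

The ring map $\MSPL\to\MSTOP$ is an equivalence away from $2$, and both spectra represent the corresponding geometric bordism theories \cite{KiSi,FQ}. Hence Sullivan's orientation extends to a ring map $\MSTOP\to\KO\hf$; compare \cite[Section 3]{Ban}.

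\begin{prop}\label{prop.compare}
If $X$ is a closed PL Witt space, then $\Delta(X)$ is the Siegel-Sullivan orientation of \cite{Sie,Ban}. If $X$ is a closed oriented topological manifold, then $\Delta(X)$ is the image of its fundamental class under $\MSTOP\to\KO\hf$.
\end{prop}

\begin{proof}
Let $Y$ be a compact polyhedron. By Lemma \ref{lem.boundary}, the rule $[g:X\to Y]\mapsto g_*\Delta(X)$ defines a homomorphism $\Omega^{\mathrm{Witt}}_*(Y)\hf\to\KO_*(Y)\hf$. By Theorem \ref{thm.delta}, it agrees with Siegel's homomorphism on smooth manifolds. Both turn multiplication by $[\mathbb{CP}^2]$ into multiplication by the unit $a$. After multiplication by a power of $[\mathbb{CP}^2]$, every Witt bordism class is a $\Zh$-linear combination of smooth classes; see \cite[Prop.~2]{BCS} and \cite[Section 5]{Ban}. So the two homomorphisms agree, which proves the first claim.

The same rule defines a homomorphism on topological manifold bordism. Away from $2$, that theory is generated by PL manifolds, for which the second claim follows from the first.
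\end{proof}

\section{Transfer along Locally Acyclic Maps}
\label{sec.main}

Let $B$ be a compact ENR, let $f:X\to B$ be a map of spaces, and let $A\in\cD(X)$ be self-dual of dimension $d$ over $B$. Embed $B$ in $\R^m$ with $m$ even, and choose a retraction $r:N\to B$ of an open neighborhood. Let $D\subset\R^m$ be an open ball about the origin with $B+D\subset N$. Put
\[ \widetilde X=N\times_BX=\{(y,x):r(y)=f(x)\}. \]
Applying \eqref{eq.T} to the oriented manifold $N$, we obtain the class
\[ \theta_A=\Delta(T_r[N])\in\cK_{m+d}(\widetilde X). \]
On the open set $O=\{(b,y,x)\in B\times\widetilde X:y-b\in D\}$, consider the map
\[ O\longrightarrow X\times D,\qquad (b,y,x)\mapsto(x,y-b). \]
It is proper, because $(b,y,x)\mapsto(b,x,y-b)$ identifies $O$ with a closed subset of $B\times X\times D$. So it defines a collapse map $c:(B\times\widetilde X)^+\to(X\times D)^+$.

\begin{defn}
The \emph{transfer} $f^!_A$ is the composition
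\[ \cK_n(B)\xrightarrow{\times\theta_A}\cK_{n+m+d}(B\times\widetilde X)\xrightarrow{c_*}\cK_{n+m+d}(X\times D)\cong\cK_{n+d}(X), \]
where the last map is inverse to the suspension isomorphism $-\times\Delta[D]$.
\end{defn}

\begin{thm}\label{thm.main}
For every self-dual sheaf $F$ on $B$,
\[ f^!_A\,\Delta(F)=\Delta(f^*F\otimes A). \]
The transfer is the only homomorphism with this property. In particular, it depends only on $f$ and $A$.
\end{thm}

\begin{proof}
Let $Z=B\times D\times[0,1]$, and define $h:Z\to B$ by $h(b,v,t)=r(b+tv)$. The fiber product $Z\times_BX$ is closed in $Z\times X$, and $B\times[0,1]$ is compact. Hence the projection $p:Z\times_BX\to X\times D$ is proper. Let $i_t:B\times D\to Z$ be the inclusion at time $t$. By homotopy invariance, the element
\[ w_t=p_*T_h\,i_{t*}([F]\times[D])\in W_*(X\times D) \]
is the same for $t=0$ and $t=1$. Since $T$ commutes with proper direct images, $w_t$ is the direct image of $T_{hi_t}([F]\times[D])$ in $X\times D$.

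The map $hi_0$ is the projection to $B$. The corresponding fiber product is $X\times D$. As $m$ is even, no sign arises from reordering the factors, and
\[ w_0=[f^*F\otimes A]\times[D]. \]

For $t=1$, use the open embedding $B\times D\to B\times N$, $(b,v)\mapsto(b,b+v)$. It is a map over $B$ that preserves the orientation of the fibers. So $[F]\times[N]$ restricts to $[F]\times[D]$. The map $r\circ\pr_2$ restricts to $hi_1$, and the corresponding fiber product is $O$. Thus $T_{hi_1}([F]\times[D])$ is the restriction to $O$ of
\[ T_{r\circ\pr_2}([F]\times[N])=[F]\times T_r[N]. \]
Consequently $w_1=c_*([F]\times T_r[N])$.

Apply $\Delta$ to the equation $w_0=w_1$. By Theorem \ref{thm.delta},
\[ \Delta(f^*F\otimes A)\times\Delta[D]=c_*(\Delta(F)\times\theta_A), \]
which is the asserted formula. Uniqueness follows from Theorem \ref{thm.delta}(4).
\end{proof}

\begin{cor}\label{cor.funct}
Transfers are compatible with base change and with composition.
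\begin{enumerate}
\item If $g:B'\to B$ is a map of compact ENRs, then $f^!_A\circ g_*=g'_*\circ(f')^!_{g'^*A}$.
\item If $X$ is a compact ENR, $k:Y\to X$ is a map and $A'$ is self-dual over $X$, then $(fk)^!_{k^*A\otimes A'}=k^!_{A'}\circ f^!_A$.
\end{enumerate}
\end{cor}

\begin{proof}
It suffices to evaluate on classes $\Delta(F)$. Then (1) follows from the isometry $f^*g_*F\otimes A\cong g'_*(f'^*F\otimes g'^*A)$, and (2) from the associativity of the tensor product.
\end{proof}

\section{Bundle Transfer with Singular Fibers}
\label{sec.bundle}

We filter a Witt space by the codimension of its strata.

\begin{defn}
Let $X$ be a space filtered by closed subsets, and let $B$ be an ENR. A map $f:X\to B$ is a \emph{Witt submersion of dimension $d$} if $X$ is covered by charts of the following kind. A chart identifies an open subset of $X$, over $B$, with an open subset of $B\times Z$, where $Z$ is a $d$-dimensional topological Witt space. The filtration of $X$ must correspond to that of $Z$, and changes of charts must preserve the orientation of the fibers.
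\end{defn}

An oriented fiber bundle with Witt fiber and stratum preserving transition homeomorphisms is an example.

\begin{lemma}\label{lem.relic}
A Witt submersion has a canonical self-dual sheaf $\IC_f$ of dimension $d$ over $B$, given in charts by $\pr_Z^*\IC_Z$. If $B$ is a topological Witt space, then so is $X$, and $\IC_X\cong f^*\IC_B\otimes\IC_f$ as self-dual sheaves.
\end{lemma}

\begin{proof}
Let $U_k\subset X$ be the open set where the fiberwise codimension is less than $k$, let $j_k:U_k\to U_{k+1}$ be the inclusion, and let $\bar m(k)=\lfloor(k-2)/2\rfloor$. Deligne's construction gives
\[ \IC_f=\tau_{\le\bar m(d)}j_{d*}\cdots\tau_{\le\bar m(2)}j_{2*}\R_{U_2}. \]
In a chart, $\pr_Z^*$ commutes with truncation. It also commutes with the $j_{k*}$, as one sees on stalks from the local contractibility of $B$ and the homotopy invariance of sheaf cohomology. So $\IC_f$ is locally $\pr_Z^*\IC_Z$. By Lemma \ref{lem.ops}(1), it is locally acyclic, and $A'=\DD_f\IC_f[-d]$ is locally isomorphic to it.

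Therefore $A'|_{U_{k+1}}\cong\tau_{\le\bar m(k)}j_{k*}(A'|_{U_k})$ for all $k$, this being a local condition. By adjunction, morphisms between $\IC_f$ and $A'$, in either direction, correspond bijectively to morphisms over $U_2$. Over $U_2$, the orientation of the fibers gives a symmetric isomorphism. Its unique extension is again a symmetric isomorphism.

Now let $B$ be a Witt space. The product stratifications in the charts make $X$ an oriented stratified pseudomanifold \cite[Section 2.11]{Fri}. The sheaf $f^*\IC_B\otimes\IC_f$ is constructible and equals $\R$ on the regular part. On a stratum of codimension $k=k_1+k_2>0$, its stalks vanish above degree $\bar m(k_1)+\bar m(k_2)\le\bar m(k)$, where we set $\bar m(0)=0$. It is self-dual by Lemma \ref{lem.ops}(3), so it satisfies the dual costalk condition as well. Thus it satisfies the axioms of \cite{GM} for both middle perversities. It follows that $X$ is Witt and that the sheaf is $\IC_X$. The pairings agree because they agree on the regular part.
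\end{proof}

For a Witt submersion over a compact ENR, we write $f^!$ for the transfer defined by $\IC_f$. Theorem \ref{thm.main} and Lemma \ref{lem.relic} give:

\begin{thm}\label{thm.bundle}
If $f:X\to B$ is a Witt submersion over a closed topological Witt space, then
\[ f^!\Delta(B)=\Delta(X). \]
\end{thm}

We turn to block bundles. Let $K$ be a finite simplicial complex with vertices $1,\dots,s$, and realize $B=|K|$ in $\R^s$ by barycentric coordinates. The following definition is modeled on \cite[Chapter II]{BRS}.

\begin{defn}
A \emph{Witt mock bundle} $\xi$ of dimension $d$ over $K$ is a compact filtered space $X$, covered by closed blocks $X_\sigma$ for $\sigma\in K$, with $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$ and $X_\emptyset=\emptyset$. We require:
\begin{enumerate}
\item $\partial X_\sigma=\bigcup_{\tau<\sigma}X_\tau$ has a filtration preserving collar in $X_\sigma$. We fix such collars.
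\item $X_\sigma-\partial X_\sigma$, with its filtration, is a topological Witt space of dimension $d+\dim\sigma$.
\item Simplices and blocks are oriented so that their incidence numbers agree.
\end{enumerate}
\end{defn}

Oriented block bundles \cite{Cas} with a closed Witt fiber $Z$ and stratum preserving charts $X_\sigma\cong\sigma\times Z$ are examples.

Define $p:X\to B$ by induction over the simplices. If $\hat\sigma$ is the barycenter of $\sigma$, put $p(x,t)=(1-t)p(x)+t\hat\sigma$ on the collar $\partial X_\sigma\times[0,1]$, and $p=\hat\sigma$ on the rest of $X_\sigma$. Then $p^{-1}(\sigma)=X_\sigma$. The map $p$ is usually far from a submersion. It becomes one if we allow the barycentric coordinates to be rescaled.

\begin{lemma}\label{lem.flow}
The map
\[ q:X\times\R^s\to B,\qquad q(x,v)_i=\frac{e^{v_i}p(x)_i}{\sum_je^{v_j}p(x)_j}, \]
is a Witt submersion of dimension $d+s$. If $B$ is a PL Witt space, then $X$ is a topological Witt space.
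\end{lemma}

\begin{proof}
Fix $\tau\in K$. On the open star $\{b\in B:b_j>0\text{ for all }j\in\tau\}$, put
\[ |b|_\tau=\sum_{j\in\tau}b_j,\qquad y_\tau(b)=(b_i/|b|_\tau)_{i\notin\tau}. \]
The map $y_\tau$ takes values in the open cone on the link of $\tau$, namely
\[ C_\tau=\{y\ge0:\tau\cup\operatorname{supp}y\in K\}. \]
We claim that each $x\in X_\tau-\partial X_\tau$ has a neighborhood of the form $U\times C$ on which $y_\tau\circ p$ is the projection to $C$. Here $U$ is open in $X_\tau-\partial X_\tau$, $C$ is an open neighborhood of $0$ in $C_\tau$, and the filtration is that of $U$.

Attach the simplices of $K$ one at a time, in order of increasing dimension. The claim is trivial at the stage where $\tau$ is attached. Later stages matter only when a simplex $\sigma>\tau$ is attached. Then the orthant $Q=[0,\infty)^{\sigma-\tau}$ is attached to $C_\tau$ along $\partial Q$. The old neighborhood meets $\partial X_\sigma$ in $U\times(C\cap\partial Q)$, and we enlarge it by the collar $U\times(C\cap\partial Q)\times[0,1)$.

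Suppose $y_\tau(b)=y$. As $t$ increases from $0$ to $1$, the point $y_\tau((1-t)b+t\hat\sigma)$ moves strictly monotonically along the segment from $y$ to the interior point $y_\tau(\hat\sigma)$ of $Q$. Its position depends only on $y$ and $t$, because $|b|_\tau=1/(1+\sum_iy_i)$. Since $Q$ is convex, this identifies $\partial Q\times[0,1)$ with an open neighborhood of $\partial Q$ in $Q$. The claim follows.

For $(z,y,v)\in U\times C\times\R^s$, write $b=p(z,y)$, $b'=q(z,y,v)$ and $\lambda=\sum_{j\in\tau}e^{v_j}b_j/|b|_\tau$. Consider the map
\[ (z,y,v)\longmapsto\bigl(b',z,\lambda,(v_i)_{i\notin\tau}\bigr)\in B\times U\times(0,\infty)\times\R^{s-1-\dim\tau}. \]
It is an open embedding over $B$. Indeed, its inverse is given by
\[ y_i=\lambda e^{-v_i}y_\tau(b')_i\quad(i\notin\tau),\qquad
 e^{v_j}=\lambda\,\frac{b'_j/|b'|_\tau}{b_j/|b|_\tau}\quad(j\in\tau), \]
on the open set where $b'$ lies in the star of $\tau$ and the first formula gives a point of $C$. These embeddings are charts whose fibers are Witt spaces of dimension $d+s$. Over the interior of $\sigma$, the orientations of $\sigma$ and of $X_\sigma\times\R^s$ orient the fibers. By condition (3), these orientations match across faces of codimension one, and hence across all faces.

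If $B$ is a PL Witt space, then so are the cones $C_\tau$. Give $B$ and the cones their intrinsic stratifications \cite[Section 2.10]{Fri}. The neighborhoods $U\times C$ then exhibit $X$ as a topological Witt space.
\end{proof}

We define the transfer of $\xi$ as the composition
\[ \xi^!:\KO_n(B)\hf\xrightarrow{q^!}\cK_{n+d+s}(X\times\R^s)\cong\KO_{n+d}(X)\hf. \]

\begin{thm}\label{thm.block}
If $\xi$ is a Witt mock bundle over a triangulated closed PL Witt space $B$, with total space $X$, then
\[ \xi^!\Delta(B)=\Delta(X). \]
\end{thm}

\begin{proof}
By Lemma \ref{lem.flow} and Theorem \ref{thm.bundle}, $q^!\Delta(B)=\Delta(X\times\R^s)$. By Theorem \ref{thm.delta}(3), this is the $s$-fold suspension of $\Delta(X)$.
\end{proof}

\begin{remark}
For a PL block bundle with manifold fiber, $\xi^!$ is the transfer of \cite{Ban}. Both transfers commute with inclusions of subcomplexes, ours by Corollary \ref{cor.funct}(1). Both send $\Delta(M)$ to the class of the total space when the base is a closed PL manifold $M$. Given a simplicial map $g:M\to B$, extend $\xi$ over the simplicial mapping cylinder of $g$. This makes $M$ a subcomplex and does not change the homotopy type of the base or of the total space. So the two transfers agree on the generators $g_*\Delta(M)$.
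\end{remark}

\section{Gysin Restriction along Topological Normal Bundles}
\label{sec.gysin}

Let $g:Y\hookrightarrow X$ be the inclusion of a compact ENR into a space. Suppose that an open neighborhood $E$ of $Y$ is an oriented topological $\R^c$-bundle $\pi:E\to Y$ with zero section $Y$. The ring map $\MSTOP\to\KO\hf$ provides a Thom class, and hence a Thom isomorphism $\Phi:\cK_n(E)\to\cK_{n-c}(Y)$. We fix its sign to match our convention that the base precedes the fiber. The \emph{Gysin map} is
\[ g^!:\cK_n(X)\longrightarrow\cK_n(E)\xrightarrow{\ \Phi\ }\cK_{n-c}(Y). \]
For vector bundles and PL bundles, this is the map used in \cite{Ban}. The projection $\pi$ is a Witt submersion with $\IC_\pi=\R_E$. So if $F$ is self-dual on $Y$, then $\pi^*F$ is self-dual on $E$.

\begin{lemma}\label{lem.thom}
The transfer $\pi^!$ is inverse to $\Phi$.
\end{lemma}

\begin{proof}
We check that $\Phi\pi^!=\id$ on the generators given by closed smooth manifolds $M\to Y$. By Corollary \ref{cor.funct}(1) and the naturality of Thom classes, we may assume that $Y=M$. Then $\pi^!\Delta(M)=\Delta(E)$. This is the restriction of $\Delta(\widehat E)$, where the closed topological manifold $\widehat E$ is the fiberwise one-point compactification of $E$. In $\MSTOP$-homology, the Gysin map of $M\subset\widehat E$ sends the fundamental class of $\widehat E$ to that of $M$. Applying the ring map to $\KO\hf$ and using Proposition \ref{prop.compare}, we get $\Phi\Delta(E)=\Delta(M)$.
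\end{proof}

\begin{thm}\label{thm.gysin}
Let $G$ and $F$ be self-dual sheaves on $X$ and $Y$ such that $G|_E$ is isometric to $\pi^*F$. Then $g^!\Delta(G)=\Delta(F)$. In particular, if $X$ and $Y$ are compatibly oriented topological Witt spaces, then
\[ g^!\Delta(X)=\Delta(Y). \]
\end{thm}

\begin{proof}
By Theorems \ref{thm.delta}(1) and \ref{thm.main}, the class $\Delta(G)$ restricts to $\Delta(\pi^*F)=\pi^!\Delta(F)$. Lemma \ref{lem.thom} gives the first claim. In the Witt case, $\IC_X|_E\cong\IC_E\cong\pi^*\IC_Y$, by the topological invariance of the intersection complex and Lemma \ref{lem.relic}.
\end{proof}

\begin{remark}
In view of Proposition \ref{prop.compare}, this contains the Gysin theorem of \cite{Ban}. It contains the block bundle theorem of \cite{Ban} as well. The transfer there is by definition the suspension $\cK_n(B)\cong\cK_{n+s}(B\times\R^s)$, followed by the Gysin map of an embedding of the total space in $B\times\R^s$ with a PL normal bundle.
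\end{remark}

\section{Sharpness of the Hypotheses}
\label{sec.sharp}

The right hand side of the formula in Theorem \ref{thm.main} is defined only if $f^*F\otimes A$ is self-dual. Requiring this after every base change forces the hypothesis of the theorem.

\begin{prop}\label{prop.nec}
Let $f:X\to B$ be a map to a compact ENR, and let $A$ be any sheaf on $X$ with a symmetric pairing $A\otimes A\to f^!\R_B[-d]$. The following are equivalent.
\begin{enumerate}
\item $A$ is self-dual over $B$.
\item For every map $g:B'\to B$ and every self-dual sheaf $F$ on $B'$, the product pairing makes $f'^*F\otimes g'^*A$ a self-dual sheaf.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem.ops} shows that (1) implies (2). Assume (2), and let $G$ be a finite sheaf on $B'$. Take $F=G\oplus\DD G$ with the hyperbolic pairing. It follows that $f'^*G\otimes g'^*A$ is finite, and that the pairing induces an isomorphism
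\[ f'^*G\otimes g'^*A\cong\DD(f'^*\DD G\otimes g'^*A)[-d]\cong\sHom(g'^*A,f'^!G)[-d]. \]
The sheaf $\R_B$ is finite, since it is a retract of $r_*\R_P$ for a retraction $r:P\to B$ of a compact polyhedron. Taking $g=\id$ and $G=\R_B$, we find that $A$ is finite and that $A\cong\DD_fA[-d]$. We may therefore take $g=f$ and $G=A$. The resulting isomorphism is the criterion (F1).
\end{proof}

\begin{example}\label{ex.branch}
Let $f:\mathbb{CP}^1\to\mathbb{CP}^1$ be the map $z\mapsto z^2$. The orientations give an isomorphism $f^!\R\cong\R$, and hence a nondegenerate pairing on the constant sheaf $A=\R$. Let $F_b$ be the skyscraper sheaf at $b$ with the form $\langle1\rangle$. Then $f^*F_b\otimes A$ is self-dual for every $b$. Its form is diagonal, with the local degrees of $f$ as entries. Its signature is thus $2$ for a regular value $b$, and $1$ for $b=0$. But $\Delta(F_b)$ does not depend on $b$. So no homomorphism sends $\Delta(F_b)$ to $\Delta(f^*F_b\otimes A)$ for all $b$.
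\end{example}

The transfer of a Witt submersion involves no choices. In contrast, the normal bundle in Theorem \ref{thm.gysin} must be regarded as part of the data, although every choice sends $\Delta(X)$ to $\Delta(Y)$.

\begin{prop}\label{prop.normal}
There is a closed PL Witt space $Y$ of dimension $10$, with two singular points, that has the following property for large $c$. The inclusion $Y\times\{0\}\subset Y\times S^c$ has two stratum preserving oriented normal vector bundles whose Gysin maps differ rationally.
\end{prop}

\begin{proof}
Choose an oriented vector bundle of rank $6$ over $S^4$ with $p_1\neq0$ whose sphere bundle is fiber homotopy trivial. A suitable multiple of a generator of $\pi_3\SO(6)$ gives one, since the stable $3$-stem is finite. Pull it back by a degree one map $S^1\times S^3\to S^4$, and let $L^9$ be the resulting sphere bundle. Then $L\simeq S^1\times S^3\times S^5$, and $p_1(L)=kx_1x_3$ with $k\ne0$, where $x_i$ is the generator of degree $i$.

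Rotation of the circle factor gives a smooth loop of maps $\mu_t:L\to L$ that equals the identity for $t$ near $0$ and $1$. View it as a map $\mu:S^1\times L\to L$, and let $\zeta$ generate $H^1$ of the parameter circle. Then $\mu^*x_1=x_1+\zeta$ and $\mu^*x_3=x_3$. Hence, in rational cohomology,
\begin{equation}\label{eq.p1}
 \mu^*p_1(L)-\pr_L^*p_1(L)=k\zeta x_3\ne0.
\end{equation}

Choose an embedding $\iota:L\to\R^c$, and a smooth function $\psi$ on $[0,1]$ that vanishes near the endpoints and is positive on the closure of $\{t:\mu_t\ne\id\}$. Then $l\mapsto(\mu_t(l),\psi(t)\iota(l))$ is a loop of embeddings $L\to L\times\R^c$, based at the zero section. Extend it to a compactly supported ambient isotopy. The final diffeomorphism $H=(H',H'')$ of $L\times\R^c$ fixes $L\times0$ pointwise. By the uniqueness of tubular neighborhoods, we may assume that $H(l,v)=(l,\gamma(l)v)$ for small $v$, with $\gamma:L\to\SO(c)$.

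The normal bundle of the trace $S^1\times L\to S^1\times L\times\R^c$ of the loop is clutched by $\gamma$. It is stably equivalent to $\mu^*TL-\pr_L^*TL$. By \eqref{eq.p1}, the class in $H^3(\SO(c);\Q)$ that transgresses to $p_1$ has nonzero pullback under $\gamma$. Let $Y$ be the suspension of $L$. It is a Witt space because $\dim L$ is odd. The vector bundle $E_\gamma$ over $Y$ with clutching function $\gamma$ then has $p_1(E_\gamma)\neq0$ in $H^4(Y;\Q)$.

Let $CL$ be the closed cone, with cone parameter $t\in[0,1]$. Extend $H$ to $CL\times\R^c$ by
\[ (t,l,v)\longmapsto\bigl(t,H'(l,v/t),\,tH''(l,v/t)\bigr)\qquad(t>0), \]
and by the identity at $t=0$. Since $H$ has compact support, this changes $v$ by at most a constant times $t$. So the extension is a stratum preserving homeomorphism, and it fixes $CL\times0$ pointwise. It identifies $(CL\times\R^c)\cup_H(CL\times\R^c)$ with $Y\times\R^c$, relative to $Y$. The former space contains a small open disc bundle of $E_\gamma$ as a neighborhood of $Y$. Thus $Y\subset Y\times\R^c\subset Y\times S^c$ has both the trivial bundle and $E_\gamma$ as normal bundles.

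The two Thom classes differ by a unit $\alpha\in\KO^0(Y)\hf$. Its Pontrjagin character is the inverse of the Hirzebruch $L$-class of $E_\gamma$ \cite[Section 3]{Ban}, that is, $1-\frac13p_1(E_\gamma)+\cdots$. The Gysin map for $E_\gamma$ is the Gysin map for the trivial bundle, followed by the cap product with $\alpha$. The Gysin map for the trivial bundle is surjective. The cap product with $\alpha$ is rationally not the identity, because $p_1(E_\gamma)$ pairs nontrivially with $H_4(Y;\Q)$. So the two Gysin maps differ.
\end{proof}

\end{document}
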